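\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\con}[1]{\overset{#1}{\longleftrightarrow}}

\begin{document}

\title{Random vertex splitting of diamond networks: proof of a transition at $p_c=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the vertex split model, each node of the diamond network is cut with probability $p$ into two nodes of coordination two. Simulations place the threshold at $p_c=1$ and show a sharp, possibly first-order, drop of the percolating fraction there. We prove that $p_c=1$: the infinite cluster has density $\theta(p)\ge1-\sqrt p$. The same holds on the {\bf nbo} network, but not on every four-coordinated network. For all $p<1$, finite clusters have an exponentially decaying radius, and a large sample has exactly one percolating cluster, of density $\theta(p)$. The function $\theta$ is continuous up to and including $p=1$, and the correlation length diverges there, with exponent $\nu\ge1/3$. The drop is a property of finite samples. With open lateral boundaries it occurs if and only if the fully split network has infinite loops, and it then removes at least two thirds of the percolating mass. The existence of such loops is neither assumed nor proved.
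\end{abstract}

\maketitle

{\em Percolation thresholds} are known exactly for a few planar lattices, where duality is available, and are rarely known in three dimensions \cite{Grimmett}. A candidate for an exact three-dimensional threshold is the {\em vertex split model} of Nachtrab, Hoffmann, Kapfer, Schr\"oder-Turk and Mecke \cite{Nachtrab,NJP}. Their simulations indicate that a diamond network keeps percolating until all of its nodes have been split. Comparison with site percolation of the intact nodes explains this only up to a split fraction of about $0.57$. The fully split state is a version of the Lorentz mirror model. Field theory and simulations predict infinite Brownian loops in three-dimensional models of this type \cite{Nahum,Gu}. The closest rigorous result known to us is the parity argument of Kozma and Sidoravicius \cite{KS}, which bounds the escape probability in the planar mirror model below by a decaying power of the distance.

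Here we prove that the threshold is one, describe the whole percolating phase, and show that its endpoint is a critical point. Table~\ref{tab} compares the results with the simulations. The usual tools of percolation theory do not apply directly, because the model has no Harris--FKG inequality and no state of a node blocks a path.

The vertices of the diamond network are $\Lambda\cup(\Lambda+b)$, where $b=\frac14(1,1,1)$ and $\Lambda$ is generated by $a_1=\frac12(0,1,1)$ and its cyclic permutations $a_2,a_3$. The neighbours of $x\in\Lambda$ are $x+b$ and $x+b-a_i$. All edges are equivalent under symmetries, and each signed permutation matrix is the linear part of a symmetry. Independently, each vertex is unsplit with probability $1-p$, or carries one of the three pairings of its edges, each with probability $p/3$. Two edges are {\em linked} at a common vertex if it is unsplit or pairs them. Chains of links define {\em clusters} of edges. At $p=1$ these are closed or doubly infinite {\em loops}.

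We identify edges with their midpoints, use the maximum norm, and put $B_r=[-r,r]^3$. We write $X\con{D}Y$ if a possibly empty chain of links at vertices in $D$ joins an edge in $X$ to one in $Y$. The positive constants $c,C$ may depend on $p$ and change from line to line.

Let $R$ be the radius of the cluster of a fixed edge $e_0$, measured from $e_0$ in the line graph of the unsplit network. Put $\theta_n(p)=\PP_p(R\ge n)$ and $\theta(p)=\PP_p(R=\infty)$. The correlation length $\xi(p)$ is the infimum of all $\xi$ with
\[
\PP_p(n\le R<\infty)\le e^{-n/\xi}\quad\text{for all }n\ge1.
\]
A {\em sample} consists of the $8L^3$ vertices in $[0,L)^3$ and their edges. Its lateral boundaries are periodic or open; in the open case, edges leaving through a side are discarded. A cluster {\em percolates} if it contains an edge leaving through the top and one leaving through the bottom. As in ref.~\cite{Nachtrab}, $N_p(L)$ is the number of percolating clusters and $f_p(L)$ the fraction of edges in them.

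\begin{table}[t]
\begin{tabular}{l|c|c|c}
\hline
 & simulated \cite{Nachtrab} & proved & Thm.\\
\hline
threshold & $p_c=1$ & $\theta\ge1-\sqrt p$ & \ref{t1}\\
$f_p$, $p<1$ & grows with $L$ & $f_p\to\theta(p)$ & \ref{t2}\\
order & possibly first & $\theta$ continuous & \ref{t2}\\
$\nu$ & $0.54\pm0.04$ & $\ge1/3$ & \ref{t3}\\
$f_1$, open sides & sharp drop & $\le\theta(1)/3$ & \ref{t4}\\
\hline
\end{tabular}
\caption{Numerical and rigorous results for the vertex split model on the diamond network.}
\label{tab}
\end{table}

We begin with the threshold.

\begin{theorem}\label{t1}
On the diamond network, the {\bf nbo} network and the square lattice,
\[
\theta(p)\ge1-\sqrt p\,\bigl(1-\theta(1)\bigr)\ge1-\sqrt p .
\]
In particular, there is an infinite cluster for every $p<1$.
\end{theorem}

Parity prevents the loops at $p=1$ from being short. A sharp-threshold inequality then turns any positive density of unsplit vertices into an infinite cluster. The first step adapts ref.~\cite{KS}. The second follows the decision-tree method of Duminil-Copin, Raoufi and Tassion \cite{DRT}, which was applied to another vertex rule in ref.~\cite{Beekenkamp}.

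\begin{proof}
We first show that, for all $n\ge1$,
\begin{equation}\label{parity}
\PP_1(B_n\leftrightarrow B_{2n}^{\,\mathrm c})\ge c,\qquad \theta_n(1)\ge cn^{-2}.
\end{equation}
Take the diamond network modulo $\ell\Lambda$, with $\ell=20n+1$. Assign $x$ and $x+b$ to the layer given by the $a_1$-coordinate of $x\in\Lambda$. Two consecutive layers are joined by $\ell^2$ edges, an odd number. Some loop therefore uses an odd number of them and winds around the torus. Boxes of radius $3n$ embed in the torus, and $C$ lattice translates of $B_n$ cover it. The winding loop meets one of these translates and leaves the concentric copy of $B_{2n}$. This gives the first bound. The second follows by summing over the $O(n^2)$ edges next to the boundary of $B_n$. For the square lattice, use the $\ell\times\ell$ torus.

The {\bf nbo} network is the union of the axis-parallel lines of $\ZZ^3$ whose two constant coordinates have different parities. Here we take the quotient by the group of maps
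\[
x\mapsto\bigl((-1)^kx_1+2\ell i,\ (-1)^kx_2+2\ell j,\ x_3+2\ell k\bigr),
\]
with $i,j,k\in\ZZ$. A closed path lifts to a path whose ends differ by some $(i,j,k)$. Its value $\chi=i \bmod 2$ is additive on cycles modulo two. We evaluate $\chi$ on the set of all edges by decomposing it into straight lines. The lines in direction~1 have $\chi=1$, but there are $2\ell^2$ of them. Those in direction~2 have $\chi=0$. Those in direction~3 close with $(0,0,2)$, except for the two through $(\ell,0,0)$ and $(0,\ell,0)$, which close with $(1,0,1)$ and $(0,1,1)$. The total is $1$. Every configuration therefore has a loop with $\chi=1$, and \eqref{parity} follows as before.

Next, let $A=\{X\con{D}Y\}$ with $D$ bounded. Unsplitting a vertex preserves $A$. Given the states away from $v$, let $j_v$ count the pairings at $v$ for which $A$ fails although it holds with $v$ unsplit. Then $-\frac{d}{dp}\PP_p(A)=\sum_v\EE_p j_v/3$. Resampling $v$ changes $1_A$ with probability $I_v=\EE_p[2(pj_v/3)(1-pj_v/3)]$, so
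\begin{equation}\label{russo}
\sum_vI_v\le-2p\,\frac{d}{dp}\PP_p(A).
\end{equation}
The inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS} holds on any finite product space. It states that $2\Var1_A\le\sum_v\delta_vI_v$ whenever a randomised algorithm determines $A$ and inspects $v$ with probability $\delta_v$.

For $A=\{R\ge n\}$, choose $k$ uniformly in $\{1,\dots,n\}$ and explore the clusters of the edges at line-graph distance $k$ from $e_0$, using only vertices on which $A$ depends. If $v$ is inspected, at least two of its four edges are joined to this sphere. An edge at distance $d$ from $e_0$ is joined to it with probability at most $\theta_{|k-d|}$. Put $S_n=\sum_{j=0}^{n-1}\theta_j$. Since $\theta_j$ decreases to $\theta$,
\[
\sum_{k=1}^n(\theta_{|k-d|}-\theta)\le2(S_n-n\theta).
\]
Hence $\delta_v\le4S_n/n-2\theta$.

Write $p=e^{-t}$, $g_n=-\log(1-\theta_n)$ and $g=-\log(1-\theta)$. A fixed cycle through $e_0$ is a cluster with positive probability. So, for $n\ge n_0$, the quantity $1-\theta_n$ is bounded below on bounded intervals of $t$. We have shown that
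\begin{equation}\label{diff}
\frac{dg_n}{dt}\ge\frac{\theta_n}{4S_n/n-2\theta}\ge\frac{n\theta_n}{4S_n}.
\end{equation}
We use this three times. Fix $t>0$. On $[0,t]$, the derivative of $\log\theta_n$ is at least $cn/S_n$, with $S_n$ evaluated at $t$. By \eqref{parity} its integral is at most $C\log n$, so $S_n\ge cn/\log n$.

Next, $\theta_n/S_n\ge\log(S_{n+1}/S_n)$ gives, for every $t>0$,
\[
\frac1{\log N}\sum_{n=n_0}^N\frac1n\frac{dg_n}{dt}\ge\frac{\log(S_{N+1}/n_0)}{4\log N}\longrightarrow\frac14 .
\]
By Fatou's lemma, $g$ increases by at least $t/4$ on $[0,t]$. Thus $\theta>0$ for all $t>0$.

The middle term of \eqref{diff} now tends to $1/2$. Hence $g$ increases by at least $t/2$ on $[0,t]$, which is the claim.
\end{proof}

From here on we work on the diamond network. The next result connects $\theta$ with the quantities measured in simulations.

\begin{theorem}\label{t2}
For $p<1$ the infinite cluster is unique and $\xi(p)<\infty$. For both lateral boundary conditions, $N_p(L)\to1$ and $f_p(L)\to\theta(p)$ in probability. The function $\theta$ is continuous on $[0,1]$.
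\end{theorem}

Uniqueness follows from the Burton--Keane argument \cite{BK}, which needs only the operation of unsplitting a box. The number of infinite clusters is almost surely constant, and this operation excludes finite values above one. If the number were infinite, a large box would with positive probability be unsplit and separate its cluster into at least three infinite parts. But $B_n$ can contain only $O(n^2)$ disjoint boxes of this kind.

For the rest we adapt the renormalisation of Grimmett and Marstrand \cite{GM}, in the seedless form of ref.~\cite{seedless}. An average over nested events replaces the FKG inequality.

\begin{lemma}\label{aim}
Given $p\in(0,1)$ and $\delta>0$, there is an integer $n$ with the following property. Put $T=[n/2,2n]\times[0,2n]^2$. For every connected set $X$ of at least $n$ edges, every $x\in X$ and every signed permutation matrix $\sigma$,
\[
\PP_p\bigl(X\con{x+B_{3n}}x+\sigma T\bigr)\ge1-\delta .
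\]
\end{lemma}

\begin{proof}
Let $m$ be large, $n\ge10m$, $F=\{n\}\times[0,n]^2$, and
\[
A_i=\{B_i\con{B_{n+i}}F+B_i\},\qquad \phi=\frac1m\sum_{i=m}^{2m-1}1_{A_i}.
\]
The events $A_i$ increase with $i$. Fix $p'\in(p,1)$ and let $s\in[p,p']$. The 24 images $\sigma F$ cover the boundary of $B_n$, so symmetry gives $\PP_s(A_m)\ge\theta(p')/24>0$. Therefore
\begin{equation}\label{var}
\Var_s\phi\ge\PP_s(\phi=0)(\EE_s\phi)^2\ge c\,\bigl(1-\PP_p(A_{2m})\bigr).
\end{equation}

Suppose that the state of $v$ can change $1_{A_i}$, and that $v$ is farther than $2\sqrt m$ from the boundaries of the three boxes defining $A_i$. Then $v$ is inside $B_{n+i}$ and outside the other two boxes. For some pairing at $v$, both pairs are joined to distance $\sqrt m$ but are not joined to each other in $v+B_{\sqrt m}$. By uniqueness, the probability of this tends to zero as $m\to\infty$. A given $v$ is close to those boundaries for only $O(\sqrt m)$ indices $i$.

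Let $\Delta_v\phi$ be $\phi$ minus its mean over the state of $v$. It follows that $\|\Delta_v\phi\|_1\le\iota_m(s)$ for all $v$ and $n$, where $\iota_m(s)\le1$ tends to zero for each $s$. Talagrand's inequality for finite product spaces \cite{Talagrand} states that
\[
\Var\phi\le C\sum_v\frac{\|\Delta_v\phi\|_2^2}{1+\log(\|\Delta_v\phi\|_2/\|\Delta_v\phi\|_1)},
\]
where $C$ depends only on a lower bound for the single-site probabilities. Each term increases with $\|\Delta_v\phi\|_2$, and $\|\Delta_v\phi\|_2^2\le\|\Delta_v\phi\|_1$. Since $\|\Delta_v1_A\|_1=I_v$, inequality \eqref{russo} gives
\[
\log\frac1{\iota_m(s)}\,\Var_s\phi\le-C\frac{d}{ds}\EE_s\phi .
\]
Integrate over $[p,p']$. The right side contributes at most $C$, while the integral of the logarithm tends to infinity. By \eqref{var}, $\PP_p(A_{2m})\to1$ uniformly in $n\ge10m$.

Apply to $A_{2m}$ a symmetry with linear part $\sigma$ that sends the origin to within distance $1$ of $x+\sigma(0,3m,3m)$. For large $m$ we obtain, with probability at least $1-\delta/3$, a chain in $x+B_{3n}$ from $x+B_{6m}$ to $x+\sigma T$.

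The set $X$ has at least $m$ edges in $x+B_{6m}$. Each is in the infinite cluster with probability $\theta>0$. These events are approximated by local ones, so their covariances vanish at large distance. By Chebyshev's inequality, one of them occurs with probability at least $1-\delta/3$ if $m$ is large, uniformly in $X$.

Now fix $m$. By uniqueness, we can take $n$ so large that, with probability at least $1-\delta/3$, all edges in $x+B_{6m}$ whose clusters leave $x+B_{n/4}$ are joined within $x+B_{n/4}$. The three events together give the required connection.
\end{proof}

\begin{lemma}\label{slab}
Given $p\in(0,1)$, there are an integer $k$ and $\eta>0$ such that $\PP_p(e\con{\Sigma}e')\ge\eta$ for every slab $\Sigma=[0,N)^2\times[0,k)$ with integer $N\ge k$, and all edges $e,e'$ having a vertex in $\Sigma$.
\end{lemma}

\begin{proof}
Put $p_0=(1+p)/2$, $\epsilon=(p_0-p)/201$ and $\alpha=\log(1-\epsilon)/\log(p_0/3)\in(0,1)$. Take $n$ from Lemma~\ref{aim} at $p_0$, with $\delta$ small, and let $k=20n$.

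Give each vertex an independent uniform pairing and a uniform label $U_v\in[0,1]$. We maintain a growing set of active vertices in $\Sigma$, with decreasing levels $p_v\in[p,p_0]$. An active vertex counts as split if $U_v\le p_v$, and an inactive one makes no links. Let $X$ be the resulting cluster of $e$. It is contained in the cluster of $e$ in $\Sigma$ at parameter $p$. We inspect only the current states of active vertices on edges of $X$. Given the history, the vertices remain independent, uninspected ones keep their original law, and an inspected split vertex has its label uniform on $[0,p_v]$.

A {\em step} from $x\in X$ has domain $D=x+B_{3n}$ and target $F=x+\sigma T$. It first activates the inactive vertices of $D$ at level $p_0$ and updates $X$. It then lowers all levels in $D$ by $\epsilon$ and updates $X$ again. We claim that $X$ then misses $F$ with conditional probability at most $\delta^\alpha$.

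Condition on the first update, and suppose that $X$ misses $F$. Let $W$ be the set of vertices of $D$ on edges of $X$. Let $Y$ be the set of edges joined to $F$ in $D$ when $W$ keeps its current states and $D\setminus W$ is at level $p_0$. Then $Y$ is disjoint from $X$. Let $K$ count the vertices of $W$ on edges of $Y$. Each is split, with one pair in $X$ and the other in $Y$. The step succeeds if any of them becomes unsplit, so it fails with probability at most $\EE(1-\epsilon)^K$.

To bound this, give $W$ fresh states with law $\PP_{p_0}$. With probability $(p_0/3)^K$, those $K$ vertices receive their old pairings, and then the set joined to $F$ is still $Y$. Lemma~\ref{aim}, applied to the fixed set $X$, gives $\EE(p_0/3)^K\le\delta$. Jensen's inequality proves the claim.

Consider the square grid of sites
\[
z=(10n+4ni,\,10n+4nj,\,10n),\quad 0\le i,j\le\frac{N-20n}{4n}.
\]
Suppose that $X$ meets $z+B_{2n}$. To {\em test} a neighbouring site $z'$, take successive steps, each from an edge in the previous target, until $z'+B_{2n}$ is reached or a step fails. Choose $\sigma$ so that the first axis points along $z'-z$ and the other two point towards the line through $z$ and $z'$. The transverse displacements from this line stay in $[-2n,2n]$, and each step advances by between $n/2$ and $2n$. A test therefore needs at most eight steps and succeeds with conditional probability at least $1-8\delta^\alpha$. Its domains lie in $z'+B_{9n}\subset\Sigma$. If each site is tested at most once, no level is lowered more than $8\cdot25=200$ times.

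Boxes made of unit cells induce connected subgraphs. We can thus start by activating, at level $p_0$, a connected set of at most $C$ vertices of $\Sigma$ that contains a vertex of $e$ and all vertices of $z_0+B_{3n}$. Here $z_0$ is the site nearest to $e$. With probability at least $c$, all are unsplit, and we declare $z_0$ successful. Then test untested neighbours of successful sites for as long as possible. The successful sites dominate the cluster of $z_0$ in independent site percolation of density $1-8\delta^\alpha$. For small $\delta$, Peierls' argument shows that they include the site nearest to $e'$ with probability at least $1/2$, uniformly in $N$. Finally, activate a path of at most $C$ vertices from $X$ to $e'$ and set its levels to $p$. It is entirely unsplit with conditional probability at least $\epsilon^C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $0<p<1$. Lemma~\ref{slab} holds in all three orientations. Letting $N\to\infty$ shows that an edge entering an infinite slab is in an infinite cluster of that slab with probability at least $\eta$. As in ref.~\cite{CCN}, reveal parallel slabs one at a time, moving away from $e_0$. A finite cluster with $R\ge n$ must miss $cn-C$ successive chances of this kind in one of six directions. Thus $\PP_p(n\le R<\infty)\le Ce^{-cn}$. This probability is also at most $1-\theta<1$, so $\xi<\infty$.

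Now divide $Q=[0,L)^3$ into slabs of thickness $k$ in each direction, ignoring any remainder. Call $M=\lfloor\sqrt L\rfloor$ consecutive slabs a {\em stack}. Fix two edges entering a stack on the same side, and reveal its slabs in order. By Lemma~\ref{slab}, the probability that their clusters in the stack both cross it without being joined is at most $(1-\eta)^M$. There are $O(L^5)$ choices. So, with probability tending to one, no stack is crossed by two different clusters of $Q$.

Parallel slabs are independent. With probability tending to one, some slab of each orientation joins two diagonally opposite corners, and some vertical slab joins a top edge to a bottom edge. The chains so obtained cross common stacks, and hence lie in one percolating cluster $G$. It crosses every stack, so it contains every chain in $Q$ of diameter at least $3k\sqrt L$. In the periodic case, we apply this to the four cubes obtained by cutting the sample at $x_1\in\{0,\lfloor L/2\rfloor\}$ and $x_2\in\{0,\lfloor L/2\rfloor\}$.

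Ignore the $o(L^3)$ edges within $4k\sqrt L$ of a face or cut. Among the others, let $\mathcal E$ consist of those joined to distance $3k\sqrt L$. By Chebyshev's inequality, $|\mathcal E|/(16L^3)\to\theta(p)$ in probability. The set $\mathcal E$ lies in $G$ and contains all remaining percolating edges, so $f_p(L)\to\theta(p)$. In the periodic case, the four versions of $G$ share $\mathcal E$, and every percolating cluster contains a chain of diameter at least $3k\sqrt L$ in one of the four cubes. Hence $N_p(L)\to1$ in both cases.

As a decreasing limit of continuous non-increasing functions, $\theta$ is continuous from the left, including at $p=1$. For continuity from the right at $p\in[0,1)$, use the labels $U_v$ and argue as in ref.~\cite{vdBK}. If $e_0$ is in the infinite cluster at $p$, uniqueness joins it by a finite chain to the infinite cluster at $(1+p)/2$. This chain survives a small increase of $p$.
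\end{proof}

We turn to the endpoint. The bound \eqref{parity} does not by itself make it critical, since that bound might be due entirely to infinite loops. We show that large finite loops occur in either case.

\begin{theorem}\label{t3}
For infinitely many $r$, $\PP_1(r\le R<\infty)\ge cr^{-10}$. Moreover, $\xi(p)\to\infty$ as $p\uparrow1$, and
\[
\nu:=\limsup_{p\uparrow1}\frac{\log\xi(p)}{-\log(1-p)}\ge\frac13 .
\]
\end{theorem}

Call a vertex a {\em contact} if, at $p=1$, it lies on two different infinite loops. Equivalently, none of the four walks leaving it ever returns, a condition that does not involve its own pairing. The next lemma combines changes of pairings, as used for planar mirrors \cite{Quas}, with averages along clusters, in the spirit of ref.~\cite{LS}. By ergodicity, the number of infinite loops is almost surely constant.

\begin{lemma}\label{ends}
Almost surely, every infinite loop has zero asymptotic velocity. If there are at least two infinite loops, contacts have a positive density $\rho$ along each. At a contact $v$, both loops have the same $\rho$, and it does not depend on the pairing at $v$.
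\end{lemma}

\begin{proof}
Passing from a directed edge to its successor is a bijection that commutes with translations. It therefore preserves the law of the configuration seen from a uniformly chosen directed edge of a unit cell. By Birkhoff's theorem, the two halves of an infinite loop have opposite velocities and equal contact densities, and $\rho>0$ if there is any contact. Also, the density of steps whose vertex has another visit more than $j$ steps away tends to zero as $j\to\infty$. The vertices shared by the two halves thus have density zero along each. Changing finitely many pairings preserves null sets, so these statements hold for all finite modifications at once.

Consider the four walks leaving a contact $v$. Any two are the halves of one loop for a suitable pairing at $v$. Their velocities are therefore pairwise opposite, and all vanish. The pairing at $v$ affects whether another vertex is a contact only if that vertex lies on two of these walks. Such vertices have density zero. The four contact densities are thus independent of the pairing, and equal.

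Suppose that there are several infinite loops, and let $\gamma$ be one of them. If it has no contact, take a shortest path in the line graph from $\gamma$ to another infinite loop. The first edge off $\gamma$ belongs to a finite loop touching $\gamma$. One change of pairing splices that loop into $\gamma$ and shortens the distance, without changing the velocity or $\rho$. Finitely many such changes produce a contact. Hence $\gamma$ has zero velocity and $\rho>0$.

If the infinite loop is unique, it has order $n^3$ edges in $B_n$ by the ergodic theorem. A non-zero velocity would allow only $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
We close an excursion with an independent mirror copy, a variant of Hammersley's construction of polygons \cite{Hammersley}. Let $H_j$ be the set of vertices of height $2(x_1-x_2)=j$. Each vertex has one edge going up by $1$, one going down by $1$, and two level edges. All vertices are equivalent under symmetries preserving height differences. The symmetry $x_1\leftrightarrow x_2$ reverses heights and fixes $H_0$ pointwise.

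An {\em excursion} starts at a vertex of $H_0$ along its upward edge and stops on returning to $H_0$. Let $u_r$ be the probability that it reaches $H_r$. An integer-valued walk with bounded stationary increments and zero velocity returns to its start almost surely \cite{Atkinson}. Lemma~\ref{ends} therefore gives $u_r\to0$.

On the other hand, apply \eqref{parity} with $n=2r$. With probability at least $c$, one of the six functions $2(x_i\pm x_j)$ varies by at least $2r$ along a piece of loop in $B_{4r+1}$. By symmetry we may take it to be the height. The piece then passes between $H_{jr}$ and $H_{(j+1)r}$ for one of boundedly many $j$, and there are $O(r^2)$ possible starting vertices. Hence $u_r\ge c_0r^{-2}$ for some $c_0>0$. It follows that
\[
d_r:=u_r-u_{2r}\ge\tfrac12c_0r^{-2}
\]
for infinitely many powers of two. Otherwise, summation would give $u_r\le\frac23c_0r^{-2}$ for large powers of two. Fix such an $r$.

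Stop excursions also at $H_{2r}$. They use disjoint sets of directed edges, and there are $8r$ directed edges starting at heights $0,\dots,2r-1$ per vertex of $H_0$. Their mean length is therefore at most $8r$. So, with probability at least $d_r/2$, the excursion from the origin reaches $H_r$ and returns to $H_0$ within $16r/d_r\le Cr^3$ steps. Its endpoint is one of $O(r^6)$ vertices. This endpoint is not the origin, because a loop never traverses an edge in both directions.

The downward excursion is an independent mirror copy. By the Cauchy--Schwarz inequality, both excursions have these properties and a common endpoint with probability at least $cd_r^2r^{-6}\ge cr^{-10}$. With probability $1/9$, the pairings at the two endpoints then close them into a loop of length at most $Cr^3$ and radius at least $r$.

This loop is a cluster at parameter $p$ if all its vertices are split. Hence $\PP_p(r\le R<\infty)\ge cr^{-10}$ uniformly for $p\ge1-r^{-3}$. For these $p$ we obtain $\xi(p)\ge r/(10\log r+C)$, which proves all three claims.
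\end{proof}

It remains to reconcile the continuity of $\theta$ with the observed drop of $f_p$.

\begin{theorem}\label{t4}
Let $f^*=\limsup_{L\to\infty}\EE f_1(L)$. With open lateral boundaries, $f^*\le\frac13\theta(1)$. With periodic ones, $f^*\le\frac56\theta(1)$, unless the infinite network has exactly one infinite loop.
\end{theorem}

By Theorem~\ref{t2}, $\lim_{p\uparrow1}\lim_{L\to\infty}f_p(L)=\theta(1)$. With open sides, the percolating fraction therefore jumps at $p=1$ if and only if infinite loops exist. The same holds with periodic sides, apart from the stated exception.

\begin{proof}
The mean fraction of edges joined to the boundary of the cube tends to $\theta(1)$. This settles the case $\theta(1)=0$. With open sides, a cluster at $p=1$ has at most two ends, so it percolates in at most one coordinate direction. The three directions are equivalent, which gives the first bound.

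For the second, assume that there are at least two infinite loops. Put $w(v)=1/\rho$ at contacts and $w(v)=0$ elsewhere. The average of $w$ is $1$ along infinite loops and $0$ along finite ones, so $\EE w(v)=\theta(1)$. Given $\epsilon>0$, choose $m$ so that the average of $w$ over the next $m$ vertices of a loop is within $\epsilon$ of $1_{\{R\ge m\}}$ in $L^1$.

Replace $w(v)$ by its conditional expectation $\tilde w(v)$ given a large box around $v$. By stationarity along loops, this adds at most $\epsilon$ to the error if the box is large enough. By Lemma~\ref{ends}, $\tilde w(v)$ does not depend on the pairing at $v$. The approximation is now local, so it holds in the sample away from the faces. Let $n_v$ be the number of percolating edges at $v$. Summing over directed percolating edges gives
\[
\EE f_1(L)\le\frac1{32L^3}\sum_v\EE[\tilde w(v)n_v]+2\epsilon+o(1),
\]
where $v$ runs over the vertices whose box lies in the sample.

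Condition on all pairings except the one at $v$. If all four walks from $v$ leave the sample without returning, the mean of $n_v$ is at most $8/3$, attained when two leave at the top. If exactly two do so, it is at most $(2+4+4)/3=10/3$. Otherwise $n_v=0$. There are at most $8L^3$ terms, so $f^*\le\frac56\theta(1)+2\epsilon$.
\end{proof}

These results bear on four further points in ref.~\cite{Nachtrab}. First, the estimate $\beta\approx0$ does not signal a first-order transition. The bulk order parameter is continuous and the correlation length diverges. Any jump comes from requiring a cluster with only two ends to reach two prescribed faces.

Second, the number $n_s$ of clusters of size $s$ per edge satisfies $\sum_ssn_s\le1$. A bulk law $n_s\sim s^{-\tau}$ requires $\tau>2$, so the fitted value $1.66$ cannot be a bulk exponent.

Third, the behaviour was expected to be independent of the network, with {\bf nbo} proposed as a test. Theorem~\ref{t1} confirms the threshold for {\bf nbo}, but four-coordination alone is not enough. Replace each site of the simple cubic lattice by a ring of six vertices. Replace each bond by a chain of $j$ vertices joined by double edges, with ring vertices as its ends. The result is periodic and four-coordinated. One pairing at each chain vertex cuts the chain. Counting self-avoiding paths then excludes an infinite cluster when $(1-p/3)^j<1/5$, so the threshold tends to zero as $j$ grows.

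Finally, we have not proved that $\theta(1)>0$, which the measured value of $f_1$ strongly suggests. Nor have we excluded a single infinite loop in Theorem~\ref{t4}, or determined $\nu$ and the fractal dimension. For Brownian loops \cite{Nahum} one would expect the values $1/2$ and $2$.

To conclude, any positive density of intact nodes binds the loops of the split diamond network into a unique infinite cluster. The threshold is exactly one, for a reason of parity, and it is a critical point with a continuous order parameter and a diverging length.

\end{document}
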